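\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pair}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cl}{{\triangleleft}}
\newcommand{\mk}[1]{\langle #1 \rangle}
\newcommand{\problem}[2]{\smallskip\noindent{\bf Input:} #1\\{\bf Question:} #2\smallskip}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{inv}{Invariant}

\title{Stackless Validation of Regular Tree Languages}
\author{Claude}
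\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which regular tree languages can be validated by depth-register automata, the stackless streaming
model of Barloy, Murlak and Paperman. The answer depends on the closing tags. If all closing tags are equal,
then a regular tree language is either validated by a restricted depth-register automaton or needs linear space
in every deterministic one-pass algorithm, and one can decide which case holds. If closing tags repeat the label
of their node, as in XML, then the existence of a depth-register automaton is undecidable, already for two labels.
\end{abstract}

\section{Introduction}

Validation is a basic task in the processing of streamed trees. A tree arrives as the sequence of opening
and closing tags produced by a depth-first traversal, and a one-pass algorithm has to decide whether it belongs to
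a fixed regular tree language. The algorithm may assume that its input really encodes a tree. Two encodings are
common. In the {\em markup encoding}, used by XML, a closing tag repeats the label of its node. In the
{\em term encoding} all closing tags are equal. Every regular tree language can be validated with a stack,
and one would like to know when the stack can be avoided.

Segoufin and Vianu \cite{SV02} asked when a finite automaton suffices. For the term encoding this is decidable by
a result of B\'ar\'any, L\"oding and Serre \cite{BLS06}. For the markup encoding the question was studied further
in \cite{SS07} and has very recently been shown to be undecidable, even for DTDs \cite{XML26}.

Finite automata are weak validators, however: they cannot even test whether some $a$-node has a $b$-descendant.
Barloy, Murlak and Paperman \cite{BMP21} therefore introduced {\em depth-register automata}. These have a counter
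for the current depth and finitely many registers, in which depths can be stored for later comparison. A language
that is validated by such an automaton is called {\em stackless}. For languages defined by regular path queries,
stacklessness is characterized effectively in \cite{BMP21}. The decision problem for arbitrary regular tree
languages was left open. It was also conjectured there that regular stackless languages only need
{\em restricted} automata, which never keep a depth larger than the current one.
The results on finite automata do not answer these questions. Already one register allows an automaton to follow
the children of a chosen node exactly, and unrestricted automata even validate non-regular languages.

In this paper we settle the decision problem for both encodings:
\begin{enumerate}[(1)]
\item Under the term encoding, a regular tree language is either validated by a restricted depth-register automaton,
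or every deterministic one-pass algorithm for it needs linear space. It is decidable which case holds.
\item Under the markup encoding, it is undecidable whether a regular tree language is stackless.
\end{enumerate}
Statement (1) proves the conjecture for the term encoding. It also shows that, for this encoding, depth-register
automata validate every regular tree language that any deterministic algorithm validates in sublinear space.
We do not resolve the conjecture for the markup encoding, but (2) holds for restricted and unrestricted automata alike.

Our method resembles the parallel evaluation of circuits over finite semirings by Ganardi, Hucke, K\"onig and
Lohrey \cite{GHKL16}. They first cut a circuit at idempotents and then apply a {\em rank-function}, a term that we borrow. The rank can rise
only a bounded number of times, and while it stays constant an addition gate may be replaced by one of its inputs.
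What remains is a product in a semigroup, together with a local test of correctness.

Each of our two proofs has two steps. For (1), we first obtain a rank-function for an automaton that
describes the stacks up to equivalence. We then simulate the stack with a bounded number of registers. Wherever
the rank is constant, the simulation forgets the stack letters and later makes an arbitrary consistent choice for them.
For (2), we reduce from the word problem for finite groups. In positive instances, the tree is evaluated in a group
and only neighbouring tags are checked. For the converse we first eliminate all registers, using a rank that
counts the registers which can never be used again. We then cut the input at idempotents and recover a finite group.
In Section~\ref{sec-two} we apply these results to locate the border of decidability between one and two labels.

\paragraph*{Further related work}
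The normal forms for stacks in Section~\ref{sec-term} go back to \cite{BLS06}, where they are used to decide whether
a counter can replace the stack of a visibly pushdown automaton. Ganardi \cite{Gan19} built on them to prove space
gaps in the sliding window model. The gap between logarithmic and linear space in (1) follows quickly from those
ideas; the new point is that depth-register automata capture the logarithmic case.
The connection between finite-state validation and finite groups goes back to \cite{SS07}.
Proposition~\ref{prop-group}, which involves no registers, is a statement of the same kind as the theorem
of \cite{XML26}. We prove it because we need it for our particular languages. The new ingredients of (2) are these
languages and the elimination of registers. Kopczy\'nski \cite{Kop16} showed that separability of two visibly
pushdown languages by a regular language is undecidable. Space bounds for the validation of DTDs by general streaming
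algorithms can be found in \cite{KM13}.

\section{Streaming complexity} \label{sec-streaming}

Trees are finite, ordered and unranked, and their labels come from a finite alphabet $\Sigma$. A {\em forest} is a
finite, possibly empty sequence of trees. We write $a(f)$ for the tree with root label $a$ and the forest $f$ below
the root. The markup encoding $\mk{f}$ and the term encoding $[f]$ are defined by
\[
\mk{a(f)} = a \, \mk{f} \, \bar a, \qquad [a(f)] = a \, [f] \, \cl ,
\]
and a forest is encoded by concatenating the encodings of its trees. The letters of $\Sigma$ are {\em opening tags},
and $\bar a$ and $\cl$ are {\em closing tags}. The {\em depth} of a word is its number of opening tags minus its
number of closing tags. The {\em height} of a forest is the largest depth of a prefix of its encoding.

Fix one of the encodings. A machine {\em validates} a tree language $L$ if, for every tree $t$, it accepts the
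encoding of $t$ exactly when $t \in L$. Its behaviour on other words is irrelevant. The {\em space complexity}
$s_L(n)$ is the binary logarithm of the smallest number of states of a deterministic finite automaton (DFA) that
answers correctly on all encodings of trees of length at most $n$. It is a lower bound for the memory of every
deterministic one-pass algorithm, and it is always in $O(n)$.

A {\em depth-register automaton} (DRA) \cite{BMP21} has a finite set $Q$ of states, an initial state, a set of
accepting states, a finite set $\Xi$ of registers, and a transition function. This function maps a state, a tag and
an element of $\{<,=,>\}^\Xi$ to a state and a subset of $\Xi$. The automaton keeps the depth of the prefix read so far
and one integer in each register, all initially $0$. On reading a tag it updates the depth, compares each register
with the new depth, and applies the transition function. The registers in the returned subset are {\em overwritten}
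with the new depth. The automaton is {\em restricted} if every transition overwrites all registers whose content
exceeds the new depth. A tree language is {\em stackless} if it is validated by a DRA, and {\em registerless} if it is
validated by a DFA, that is, by a DRA without registers.

The {\em offset} of a register is its content minus the current depth. The behaviour of a DRA depends only on its
state and its offsets, so a {\em configuration} is an element of $Q \times \Z^\Xi$. On inputs of length at most $n$
all offsets lie between $-n$ and $n$. Hence $s_L(n) \in O(\log n)$ for every stackless language $L$.

\section{Monoids, tree languages, and groups}

\subsection{Monoids and tree languages}

We present regular tree languages as in \cite{BW08}. Take a finite monoid $(H,+,0)$, not necessarily commutative,
a map $a \colon H \to H$ for every $a \in \Sigma$, and a set $F \subseteq H$. The value of a forest is defined by
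$\val(\varepsilon) = 0$, $\val(fg) = \val(f) + \val(g)$ and $\val(a(f)) = a(\val(f))$. A tree language $L$ is
{\em regular} if these data can be chosen such that $\val(f) \in F$ holds exactly for the forests that consist of a
single tree from $L$. This presentation can be computed from a tree automaton, and we may assume that $\val$ is surjective.

We use two standard facts on a finite monoid $M$, see \cite{RS09}. First, every factor of a unit of $M$ is a unit.
Second, the minimal ideal of $M$ contains an idempotent $e$, and then $eMe$ is a group with identity $e$.

\begin{lemma} \label{lemma-normalizer}
Let $M$ be a finite monoid, let $V$ be a subgroup of its group of units $U$, and let $N$ be the normalizer of $V$ in $U$.
If $c_1, \dots, c_n \in M$ satisfy $c_1 V c_2 V \cdots V c_n \subseteq V$, then all $c_i$ belong to $N$ and their
product is trivial in $N/V$.
\end{lemma}

\begin{proof}
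The product $c = c_1 \cdots c_n$ lies in $V$, so all $c_i$ are units. Let $p_i = c_1 \cdots c_i$.
For $i < n$ and $v \in V$ we have $p_i v p_i^{-1} c = c_1 \cdots c_i \, v \, c_{i+1} \cdots c_n \in V$.
Thus $p_i V p_i^{-1} \subseteq V$, and equality holds by finiteness. Hence $p_1, \dots, p_{n-1}$ and $p_n = c$ lie
in $N$, and so do the $c_i$.
\end{proof}

\subsection{Groups}

A word over the generators of a group and their inverses {\em survives} if its image in some finite quotient of the
group is non-trivial. Our source of undecidability is the following theorem of Slobodskoi \cite{Slo81},
in the form stated in \cite[Theorem~2.1]{BW15}.

\begin{theorem}[\cite{Slo81}] \label{thm-slobodskoi}
There is a finitely presented group $G_0$ for which it is undecidable whether a given word survives.
\end{theorem}

A {\em system} consists of a finite set $X$ with two distinguished elements $1 \neq J$ and a set $T \subseteq X^3$
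that contains $(x,1,x)$ and $(1,x,x)$ for all $x \in X$. A {\em solution} in a group $G$ is a map
$\sigma \colon X \to G$ with $\sigma(x) \sigma(y) = \sigma(z)$ for all $(x,y,z) \in T$. Every solution maps $1$ to
the identity. The next lemma moves the question of survival into a central involution, a device familiar from the
work of Slofstra \cite{Slo20}.

\begin{lemma} \label{lemma-system}
From a word $w$ over the generators of $G_0$ and their inverses one can compute a system with the following properties.
\begin{enumerate}[(a)]
\item If $w$ survives, then there is a solution $\sigma$ in a finite group in which $\sigma(J)$ is central and has order two.
\item Otherwise $\sigma(J) = 1$ for every solution $\sigma$ in a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $G_1$ from $G_0$ by adding generators $s,t,J$ and relations saying that the commutator of $s$ and $t$ is $J$
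and that $wsw^{-1}$ commutes with $t$. If $w$ does not survive, then every homomorphism from $G_1$ to a finite group
kills $w$, and therefore kills $J$.

Suppose that $w$ is non-trivial in a finite quotient $G$ of $G_0$. We let $G_1$ act on $\Z_2^{G} \times \Z_2$.
The generators of $G_0$ permute the coordinates of $\Z_2^G$ by left multiplication. The generator $s$ flips the
coordinate indexed by $1 \in G$, the generator $t$ adds this coordinate to the last bit, and $J$ flips the last bit.
The commutator of $s$ and $t$ acts as $J$. The element $wsw^{-1}$ flips a different coordinate and so commutes with $t$.
Thus all relations hold, and $J$ is a central element of order two in the resulting finite permutation group.

Finally we turn the presentation of $G_1$ into a system. Treat the inverse $a^{-1}$ of each generator $a$ as a letter
and add the relator $aa^{-1}$. Let $X$ consist of a symbol $1$, all letters, and all non-empty prefixes of relators.
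Besides the obligatory triples, $T$ contains $(u,a,ua)$ for every prefix $ua$ of a relator, where $u$ is non-empty and
$a$ is a letter, and $(r,1,1)$ for every relator $r$. The solutions in a group correspond exactly to the homomorphisms
from $G_1$ to this group.
\end{proof}

\section{Stackless validation and main results}

For each of the two encodings we study the following problem:

\problem{A regular tree language $L$.}{Is $L$ stackless?}

The corresponding problem without registers is understood. We state the two results for comparison; our proofs do not use them.

\begin{theorem}[\cite{BLS06}]
Under the term encoding, it is decidable whether a given regular tree language is registerless.
\end{theorem}

\begin{theorem}[\cite{XML26}]
Under the markup encoding, it is undecidable whether a given DTD defines a registerless language.
\end{theorem}

Our first main result is a dichotomy.

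\begin{theorem} \label{thm-term}
Let $L$ be a regular tree language. Under the term encoding exactly one of the following holds, and one can decide which.
\begin{itemize}
\item $L$ is validated by a restricted DRA, which can be computed from $L$.
\item $s_L(n) \in \Omega(n)$.
\end{itemize}
\end{theorem}

Since stackless languages have logarithmic space complexity, we obtain:

\begin{corollary} \label{coro-term}
For a regular tree language $L$ under the term encoding, the following properties are equivalent and decidable:
\begin{enumerate}
\item $L$ is validated by a restricted DRA.
\item $L$ is stackless.
\item $s_L(n) \in O(\log n)$.
\item $s_L(n) \in o(n)$.
\end{enumerate}
\end{corollary}

\begin{example}[cf.~\cite{BMP21}]
Let $\Sigma = \{a,b,c\}$ and use the term encoding. The trees in which some $a$-node has a $b$-descendant form
a stackless language: one register holds the depth of the topmost open $a$-node. The trees in which some $a$-node has
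a $b$-child need linear space. Indeed, any two words in $\{a,c\}^d$ are distinguished by a suffix that attaches one
$b$-leaf at a position where they differ.
\end{example}

Our second main result concerns the markup encoding.

\begin{theorem} \label{thm-markup}
From a word $w$ over the generators of $G_0$ and their inverses one can compute a regular tree language $L_w$ such that
the following holds under the markup encoding.
\begin{itemize}
\item If $w$ survives, then $L_w$ is registerless.
\item If $w$ does not survive, then $L_w$ is not stackless.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm-slobodskoi} this gives:

\begin{corollary} \label{coro-markup}
Let $\mathcal{C}$ be any class of DRAs that contains all DFAs. Under the markup encoding, it is undecidable whether
a given regular tree language is validated by an automaton from $\mathcal{C}$. In particular, this holds for all DRAs,
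for restricted DRAs, and for DRAs with at most a fixed number of registers.
\end{corollary}

\section{Proof of Theorem~\ref{thm-term}} \label{sec-term}

Let $L$ be given by $H$, $\val$ and $F$, and put $\Gamma = H \times \Sigma$. A {\em stack} is a pair $(x \mid h)$ with
$x \in \Gamma^*$ and $h \in H$. We identify it with the word $xh$ over the disjoint union $\Theta$ of $\Gamma$ and $H$.
Tags act on stacks by
\[
(x \mid h) \cdot a = (x\,(h,a) \mid 0), \qquad (x\,(g,a) \mid h) \cdot \cl = (x \mid g + a(h)),
\]
and $(\varepsilon \mid h) \cdot \cl$ is undefined. By induction, $(x \mid h) \cdot [f] = (x \mid h + \val(f))$ for every
forest $f$. The stacks $(\varepsilon \mid h)$ with $h \in F$ are {\em accepting}. So the words that lead from
$(\varepsilon \mid 0)$ to an accepting stack are exactly the term encodings of the trees in $L$.

\begin{definition}
Two stacks are {\em equivalent} if they have the same length and the same words lead from them to an accepting stack.
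Fix a linear order on $\Theta$. The {\em normal form} $\nu(s)$ of a stack $s$ is the lexicographically least stack that
is equivalent to $s$. The set of all normal forms is denoted by $B$.
\end{definition}

Reading the same tag preserves equivalence. In the next definition, DFAs may have undefined transitions.

\begin{definition} \label{def-rank}
A {\em rank-function} for a DFA is a map $\rank$ from its states to $\{1,\dots,k\}$, for some $k$, such that the following
conditions hold for all states $p$ and all words $y,y'$ that can be read from $p$:
\begin{enumerate}
\item $\rank(p) \le \rank(p \cdot y)$.
\item If $|y| = |y'|$ and $\rank(p) = \rank(p \cdot y) = \rank(p \cdot y')$, then $y = y'$.
\end{enumerate}
\end{definition}

The two cases of Theorem~\ref{thm-term} exclude each other by Section~\ref{sec-streaming}. The theorem therefore follows
from two propositions.

\begin{proposition} \label{prop-rank}
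There is an algorithm that computes a DFA $\D$ for $B$ and then either outputs a rank-function for $\D$ or correctly reports
that $s_L(n) \in \Omega(n)$.
\end{proposition}

\begin{proposition} \label{prop-dra}
Given a rank-function for $\D$, one can compute a restricted DRA that validates $L$.
\end{proposition}

\subsection{Step 1: A rank-function for the normal forms}

For words $x,y \in \Theta^*$ of equal length, let $x \otimes y$ be the word over $\Theta \times \Theta$ with the two
tracks $x$ and $y$.

\begin{lemma} \label{lemma-regular}
The languages $\{ s \otimes \nu(s) \mid s \text{ is a stack} \}$ and $B$ are effectively regular.
\end{lemma}

\begin{proof}
A word that leads from a stack of length $d+1$ to an accepting stack has the form
\begin{equation} \label{eq-completion}
[f_d] \, \cl \, [f_{d-1}] \, \cl \cdots \cl \, [f_0],
\end{equation}
and its effect depends only on the values $\val(f_i)$. A nondeterministic automaton can read $s \otimes s'$ from right
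to left, guess these values, and maintain the current element of $H$ for each of the two stacks. It accepts if exactly one
of the two results lies in $F$. So inequivalence is regular. Both languages are obtained from it and from the
lexicographic order by Boolean operations and projections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rank}]
Let $\D$ be a DFA for $B$ in which every state lies on an accepting run. Suppose first that every state has at most one
outgoing transition that stays inside its strongly connected component. Number the components in topological order.
The map that sends each state to the number of its component is a rank-function.

Otherwise, some state carries two loops $u$ and $v$ that begin with different letters. Then there are words $w_1,w_2$ with
$w_1 \{uv,vu\}^* w_2 \subseteq B$. For every $j$ this gives $2^j$ pairwise inequivalent stacks of the same length $O(j)$.
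Fix one forest for every value in $H$. Using these forests, each of the stacks is reached by a word of length $O(j)$, and any
two are distinguished by a word \eqref{eq-completion} of length $O(j)$. Hence a DFA that accepts, among all words of length
at most $n$, exactly the encodings of trees from $L$ has $2^{\Omega(n)}$ states. Whether a word of length at most $n$ encodes
a tree at all can be tested with $n+O(1)$ states, by counting the depth. The product construction now shows
$s_L(n) \in \Omega(n)$.
\end{proof}

\subsection{Step 2: A stackless evaluation algorithm}

We now prove Proposition~\ref{prop-dra}. Let $\rank$ be a rank-function for $\D$ with values in $\{1,\dots,k\}$.
Take a DFA for the language of all $s \otimes \nu(s)$, and let $\Pair$ be its product with $\D$, where $\D$ reads the second
track. Then $\Pair$ accepts the same language. The rank of a state of $\Pair$ is the rank of its $\D$-component.
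For $x \in \Theta^*$ let
\[
\rho(x) = \{ (p,p') \mid p \cdot (x \otimes y) = p' \text{ in } \Pair \text{ for some } y \in \Theta^{|x|} \}.
\]
The {\em type} $\tau(x)$ of a word $x \in \Gamma^*$ consists of $\rho(x)$ and, in case $|x| \le 1$, the word $x$ itself.
The type of $xx'$ is determined by the types of $x$ and $x'$, so the types form a finite monoid.

\begin{definition}
A {\em sketch} is a tuple $S = (t_1, \dots, t_r \mid h)$, where $r \ge 0$, the $t_i$ are types of non-empty words, and $h \in H$.
For a vector $\ell = (\ell_1, \dots, \ell_r)$ let $S[\ell]$ be the set of all stacks $(x_1 \cdots x_r \mid h)$ with
$\tau(x_i) = t_i$ and $|x_i| = \ell_i$ for all $i$. We call the $x_i$ {\em segments}. The sketch is {\em rigid} if, for every
$\ell$, all stacks in $S[\ell]$ are equivalent.
\end{definition}

Our automaton will store a rigid sketch in its state. We first show how to update it.

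\begin{lemma} \label{lemma-push-pop}
Let $S = (t_1, \dots, t_r \mid h)$ be rigid.
\begin{enumerate}[(a)]
\item For every $a \in \Sigma$ the sketch $(t_1, \dots, t_r, \tau((h,a)) \mid 0)$ is rigid.
\item If $r \ge 1$ and $t_r = t \, \tau((g,a))$ for a type $t$ and a letter $(g,a) \in \Gamma$, then the sketch
$(t_1, \dots, t_{r-1}, t \mid g + a(h))$ is rigid. Here the entry $t$ is omitted if $t = \tau(\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two stacks of the new sketch with the same segment lengths. In (a), their last segment is the letter $(h,a)$,
since no other word has its type. So they arise by reading $a$ from two stacks of $S$ with the same segment lengths.
In (b), they arise by reading $\cl$ from two such stacks, whose last segments end with $(g,a)$.
In both cases they are equivalent, because $S$ is rigid.
\end{proof}

The rank-function allows us to keep the number of segments bounded.

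\begin{lemma} \label{lemma-merge}
If $S = (t_1, \dots, t_r \mid h)$ is rigid and $r \ge 2k$, then there is an index $j$, computable from $S$, such that
$S' = (t_1, \dots, t_{j-1}, t_j t_{j+1}, t_{j+2}, \dots, t_r \mid h)$ is rigid.
\end{lemma}

\begin{proof}
Let $s = (x_1 \cdots x_r \mid h)$ be any stack with $\tau(x_i) = t_i$ for all $i$. The automaton $\Pair$ has exactly one accepting
run with first track $s$. Hence there is exactly one sequence of states $p_0, \dots, p_{r+1}$ such that $p_0$ is initial,
$(p_{i-1},p_i) \in \rho(x_i)$ for $1 \le i \le r$, $(p_r,p_{r+1}) \in \rho(h)$, and $p_{r+1}$ is accepting.
These conditions only involve $S$, so we call the $p_i$ the {\em cut states} of $S$. For the same reason of uniqueness,
the factor of $\nu(s)$ at the positions of $x_i$ is the only word $y$ with $p_{i-1} \cdot (x_i \otimes y) = p_i$.
We call it the {\em output} of $x_i$. It depends only on $x_i$ and the two cut states. The same holds for the last letter $h$.

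The rank increases at most $k-1$ times along $p_0, \dots, p_r$. Among the $k$ indices $j = 1, 3, \dots, 2k-1$ there is
therefore one with $\rank(p_{j-1}) = \rank(p_{j+1})$. By uniqueness, the cut states of the corresponding sketch $S'$ are
those of $S$ with $p_j$ left out.

Let $s,s'$ be two stacks of $S'$ with the same segment lengths, and let $z,z'$ be their segments of type $t_j t_{j+1}$.
The outputs of $z$ and $z'$ have the same length and are read by $\D$ from the same state without a change of rank.
By the second condition of Definition~\ref{def-rank} they are equal.
Now choose any words $x_j,x_{j+1}$ of types $t_j,t_{j+1}$, and replace both $z$ and $z'$ by $x_j x_{j+1}$.
This does not change the outputs of the other segments or of $h$. The two new stacks lie in a common set $S[\ell]$,
so they have the same normal form. Hence all these outputs agree as well, and $\nu(s) = \nu(s')$.
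\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dra}]
The words of a given type form a regular language, so their lengths form an ultimately periodic set. Compute $N,P \ge 1$ such
that, for all $n \ge N$, the same types occur among the words of length $n$ and among those of length $n+P$.
The {\em class} of a number $n$ is $n$ itself if $n \le N$. Otherwise it is the residue of $n$ modulo $P$ together with
the information that $n > N$. The class of $n$ determines which types have words of length $n$, and the class of a sum is
determined by the classes of the summands.

Our automaton has $2kN$ registers and maintains the following invariant.

\begin{inv}
After a prefix $u$ of the encoding of a tree, there are a rigid sketch $S = (t_1, \dots, t_r \mid h)$ with $r < 2k$ and
a vector $\ell = (\ell_1, \dots, \ell_r)$ such that:
\begin{enumerate}[(i)]
\item $S[\ell]$ is non-empty, and its members are equivalent to $(\varepsilon \mid 0) \cdot u$.
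\item The state contains $S$ and the classes of $\ell_1, \dots, \ell_r$.
\item For all $1 \le i \le r$ and $1 \le n \le \min(\ell_i,N)$, some register holds $\ell_1 + \cdots + \ell_{i-1} + n$,
and the state records which one.
\end{enumerate}
\end{inv}

\noindent
By (i), the current depth is $\ell_1 + \cdots + \ell_r$. The registers not named in (iii) are {\em free}.
Initially we take $r = 0$ and $h = 0$.

\medskip\noindent
{\em Case 1.} The next tag is an opening tag $a$. We apply Lemma~\ref{lemma-push-pop}(a), give the new segment the
length $1$, and store the new depth in a free register. This preserves (i)--(iii). If there are now $2k$ segments, we merge two
of them by Lemma~\ref{lemma-merge} and add their lengths. The new set $S'[\ell']$ contains the old one and $S'$ is rigid,
so (i) still holds. The first $\min(\ell_j + \ell_{j+1},N)$ positions of the merged segment are among the positions stored
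for its two parts. Thus (iii) is restored by freeing the superfluous registers. The merge takes place in the finite control,
within the same transition.

\medskip\noindent
{\em Case 2.} The next tag is $\cl$, so $r \ge 1$. We first determine the class of $\ell_r - 1$. If $\ell_r \le N$, then
$\ell_r$ is known exactly, and we free the register that holds the old depth. If $\ell_r > N$, we only have to find out whether
$\ell_r - 1 = N$. This holds exactly if the new depth equals $\ell_1 + \cdots + \ell_{r-1} + N$, which is the content of a register.

Since $S[\ell]$ is non-empty, there are a letter $(g,a)$ and a type $t$ of some word of length $\ell_r - 1$ such that
$t_r = t \, \tau((g,a))$. The set of such pairs is determined by $t_r$ and the class of $\ell_r - 1$. We choose any of them,
say the first in a fixed order. Then we apply Lemma~\ref{lemma-push-pop}(b) and decrease $\ell_r$ by one, deleting the segment if it
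becomes empty. The new set of stacks is non-empty, and each of its members arises from a member of $S[\ell]$ by reading $\cl$.
So the invariant is preserved.

\medskip\noindent
The automaton accepts if $r = 0$ and $h \in F$, which is correct by (i). A register that is named in (iii) after a transition
does not exceed the new depth. We may therefore let every transition overwrite all registers that exceed the new depth,
and the automaton becomes restricted.
\end{proof}

\section{Proof of Theorem~\ref{thm-markup}} \label{sec-markup}

In this section we identify forests with their markup encodings. Let $(X,T)$ be the system that Lemma~\ref{lemma-system}
computes from $w$. We use four disjoint sets of labels.
\begin{itemize}
\item The {\em sources} are the triples $\theta \in T$.
\item The {\em middles} are $m_0,m_1,m_2$.
\item The {\em sinks} are the symbols $x_{01},x_{12},x_{02}$ for $x \in X$. The two subscripts of a sink are its {\em indices}.
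\item The {\em links} are certain pairs $(\theta,\kappa)$ of a source and a sink. For every $\theta = (x,y,z) \in T$ we have the
{\em ordinary} links $(\theta,x_{01})$, $(\theta,y_{12})$ and $(\theta,z_{02})$. In addition there is one special link
$\star = ((1,1,1),J_{01})$.
\end{itemize}

\begin{definition}
A {\em good forest} is a possibly empty sequence of good trees. A {\em good tree} has the form
\begin{equation} \label{eq-good}
(\lambda \theta) \; f_1 \; (\bar\theta m_i) \; f_2 \; (\bar m_i \kappa) \; f_3 \; (\bar\kappa \bar\lambda),
\end{equation}
where $\lambda = (\theta,\kappa)$ is a link, $i$ is an index of $\kappa$, and $f_1,f_2,f_3$ are good forests.
The pairs of tags that are put in parentheses in \eqref{eq-good} are called {\em joints}, and $\Pi$ is the set of all joints.
A {\em defect} is a $\star$-node whose second child has the label $m_1$. A good forest is {\em even} or {\em odd} according to
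its number of defects. The language $L_w$ consists of all even good trees.
\end{definition}

Thus a link has three children: its source, one of two possible middles, and its sink. The language $L_w$ is clearly regular.
If $\star$ were only allowed at the root, one register would be enough to detect a defect. Counting defects throughout the tree
takes this possibility away.

A {\em weighting} in a group $G$ assigns an element $\alpha(\theta,i) \in G$ to every joint $\bar\theta m_i$ and an element
$\beta(i,\kappa) \in G$ to every joint $\bar m_i \kappa$. The two {\em routes} of a link $(\theta,\kappa)$ are the products
$\alpha(\theta,i)\beta(i,\kappa)$ for the two indices $i$ of $\kappa$. The weighting is {\em consistent} if the two routes of every
ordinary link are equal. We begin with the easy half of the theorem.

\begin{lemma} \label{lemma-registerless}
If $w$ survives, then $L_w$ is registerless.
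\end{lemma}

\begin{proof}
We first claim that a tree is good if and only if it is a sequence of joints. One direction is clear. For the other, note that the
kind of a tag determines the kind of joint in which it can occur. Hence, in a tree that is a sequence of joints, every source is the
first child of a link, every middle is the next sibling of a source, and every sink is the next sibling of a middle. So the root
and all children of sources, middles and sinks are links. Moreover, the first child of a link $\lambda$ is its source, followed
by some $m_i$ and a sink $\kappa$ with index $i$. After $\bar\kappa$ comes a closing tag, which must be $\bar\lambda$. So $\kappa$ is
the sink of $\lambda$, and the claim follows.

Let $\sigma$ be the solution from Lemma~\ref{lemma-system}(a). For $\theta = (x,y,z)$ put $\alpha(\theta,0) = 1$,
$\alpha(\theta,1) = \sigma(x)$ and $\alpha(\theta,2) = \sigma(z)$. For a sink $\kappa = x_{ii'}$ put
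$\beta(i,\kappa) = \sigma(x)$ and $\beta(i',\kappa) = 1$. This weighting is consistent, since $\sigma(x)\sigma(y) = \sigma(z)$
for all $(x,y,z) \in T$. The routes of $\star$ are $\sigma(J)$ for $i = 0$ and $1$ for $i = 1$.

Give the joint $\lambda\theta$ the weight $1$, and give $\bar\kappa\bar\lambda$ the inverse of the route of $\lambda$ for the
smaller index of $\kappa$. The four joints in \eqref{eq-good} then multiply to $\sigma(J)$ if the root is a defect, and to $1$
otherwise. As $\sigma(J)$ is central, induction shows that the weights of a good tree with $n$ defects multiply to $\sigma(J)^n$.
A DFA can check that its input is a sequence of joints whose weights multiply to $1$. This DFA validates $L_w$.
\end{proof}

For the converse we regard good forests as words over the alphabet $\Pi$. A homomorphism $\varphi$ from $\Pi^*$ to a finite monoid is
{\em separating} if no even good tree has the same image as an odd good tree. By Lemma~\ref{lemma-system}(b), the following two
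propositions complete the proof of Theorem~\ref{thm-markup}.

\begin{proposition} \label{prop-elimination}
If $L_w$ is stackless, then there is a separating homomorphism.
\end{proposition}

\begin{proposition} \label{prop-group}
If there is a separating homomorphism, then the system has a solution $\sigma$ in a finite group with $\sigma(J) \neq 1$.
\end{proposition}

\subsection{Step 1: Elimination of registers}

We prove Proposition~\ref{prop-elimination}. Let $\A$ be a DRA that validates $L_w$, with states $Q$, registers $\Xi$ and initial
configuration $c_{\mathrm{in}}$. It need not be restricted, so a register may remember the depth of a branch that was closed long ago.
To handle such registers we allow infinite offsets.

Let $\overline{\Z} = \Z \cup \{-\infty,+\infty\}$ with the order topology. From now on, configurations are elements of the compact
space $Q \times \overline{\Z}^{\,\Xi}$. An infinite offset stays the same until its register is overwritten. We write $c \cdot u$ for
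the configuration reached from $c$ by reading $u$. For a fixed word $u$, the sequence of transitions used on $u$ is a locally constant
function of $c$, and $c \mapsto c \cdot u$ is continuous.

Two configurations are {\em $D$-similar} if they have the same state and, for each register, their offsets are equal, both negative,
or both larger than $D$. There are finitely many similarity classes, and each is open. A forest of height at most $D$ uses the same
sequence of transitions from any two $D$-similar configurations.

Let $E \subseteq \Pi^*$ be the set of all prefixes of good forests. Inserting a good forest at any boundary between the joints of a good
forest, or at either end, gives a good forest. Hence $E$ is closed under concatenation. Fix a joint $u_0$ of the form $\lambda\theta$.
It lies in $E$ and has positive depth. For every $u \in E$ there is a word $v$ such that $u_0 u z v$ is a good tree for all good
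forests $z$. Let $R$ be the closure of $\{ c_{\mathrm{in}} \cdot u_0 u \mid u \in E\}$. By continuity, $R \cdot E \subseteq R$.

A register is {\em idle} at $c$ if no word from $E$ overwrites it when read from $c$. It is {\em frozen} at $c$ if it is idle and its
offset is infinite. The configurations at which a given register is idle form a closed set that is preserved by $E$, and the same holds
for frozen registers. Let the {\em rank} of a configuration be its number of frozen registers. Choose $c_0 \in R$ of maximal rank,
let $Y$ be the set of its frozen registers, and let $\K \subseteq R$ be the closure of $c_0 \cdot E$. Then $\K$ is compact and
$\K \cdot E \subseteq \K$. By maximality, $Y$ is the set of frozen registers at every configuration in $\K$. The offsets of these
registers are the same throughout $\K$.

\begin{lemma} \label{lemma-padding}
There is an even good forest $p$ that overwrites all registers outside $Y$ when it is read from any configuration in $\K$.
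In particular, $\K \cdot p$ is finite.
\end{lemma}

\begin{proof}
Suppose that a register $\xi \notin Y$ is idle at some $c \in \K$. Its offsets in the configurations $c \cdot u_0^n$ are infinite or tend
to $-\infty$. So $\xi$ is frozen at an accumulation point of these configurations. This point lies in $\K$, a contradiction.

Hence, from every $c \in \K$, each register outside $Y$ is overwritten by some word from $E$, and thus by some good forest. Treating the
registers one after the other, we find a good forest $z_c$ that overwrites all of them when read from $c$. We can make $z_c$ even by
repeating it twice. It has the same effect on a neighbourhood of $c$. By compactness, a finite set of even good forests contains
a suitable forest for every $c \in \K$. Let $D$ bound their heights.

Choose configurations $c_1, \dots, c_n \in \K$ that represent all $D$-similarity classes meeting $\K$. For $i = 1, \dots, n$ choose from
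the finite set a forest $z_i$ that is suitable for $c_i \cdot z_1 \cdots z_{i-1}$. Then $p = z_1 \cdots z_n$ is even and overwrites all
registers outside $Y$ from each $c_i$. Since its height is at most $D$, it does so from every configuration in $\K$.
After $p$ has been read, the offsets outside $Y$ lie in $\{0,\dots,D\}$, and the others are fixed. So $\K \cdot p$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-elimination}]
Define a DFA over $\Pi$ with the state set $(\K \cdot p) \cup \{\bot\}$. A joint $u$ maps $c \in \K \cdot p$ to $c \cdot up$ if this
configuration belongs to $\K \cdot p$, and to the sink state $\bot$ otherwise. Let $\varphi$ be the homomorphism into the transition
monoid of this DFA, and put $c^* = c_0 \cdot p$.

For a good tree $t = u_1 \cdots u_n$ with $u_i \in \Pi$ let $t^p = u_1 p \, u_2 p \cdots u_n p$. This is a good forest of the same parity
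as $t$. Each prefix $u_1 p \cdots p \, u_i$ lies in $E$, so it leads from $c^*$ to a configuration in $\K$. Hence the DFA does not reach
$\bot$, and $\varphi(t)$ maps $c^*$ to $c^* \cdot t^p$. When read from $c^*$, the forest $t^p$ overwrites exactly the registers outside $Y$.

Assume that $\varphi(t_1) = \varphi(t_2)$ for an even good tree $t_1$ and an odd good tree $t_2$. Then $c^* \cdot t_1^p = c^* \cdot t_2^p$.
Let $D$ bound the heights of $t_1^p$ and $t_2^p$. Since $c^* \in R$, some configuration $c = c_{\mathrm{in}} \cdot u_0 u$ with $u \in E$
is $D$-similar to $c^*$. From $c$, both forests use the same transitions as from $c^*$. So they end in the same state and with the same
offsets outside $Y$. The registers in $Y$ are not overwritten, and both forests have depth zero, so these registers end with the offsets they
have in $c$. Thus $c \cdot t_1^p = c \cdot t_2^p$.

Choose $v$ such that $u_0 u \, t_1^p \, v$ and $u_0 u \, t_2^p \, v$ are good trees. They have different parities, but $\A$ accepts both or
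neither. This is a contradiction, so $\varphi$ is separating.
\end{proof}

\subsection{Step 2: Cutting at idempotents}

It remains to prove Proposition~\ref{prop-group}. We first show that consistent weightings give solutions.

\begin{lemma} \label{lemma-weighting}
If the two routes of $\star$ differ for some consistent weighting in a group $G$, then the system has a solution $\sigma$ in $G$ with
$\sigma(J) \neq 1$.
\end{lemma}

\begin{proof}
For a sink $\kappa = x_{ii'}$ let $r(\kappa) = \beta(i,\kappa)\beta(i',\kappa)^{-1}$. The routes of a link $(\theta,\kappa)$ are equal if and
only if $r(\kappa) = \alpha(\theta,i)^{-1}\alpha(\theta,i')$. The three ordinary links with source $(x,y,z)$ therefore give
\begin{equation} \label{eq-triangle}
r(x_{01}) \, r(y_{12}) = r(z_{02}).
\end{equation}
Let $a = r(1_{01})$ and $b = r(1_{12})$. Applied to $(x,1,x)$ and $(1,x,x)$, this equation yields $r(x_{02}) = r(x_{01})\,b$ and
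$r(x_{12}) = a^{-1} r(x_{01})\, b$ for all $x \in X$. Substituting into \eqref{eq-triangle}, we get
$r(x_{01}) \, a^{-1} r(y_{01}) = r(z_{01})$ for all $(x,y,z) \in T$. Hence $\sigma(x) = r(x_{01})\,a^{-1}$ defines a solution.

For $\theta = (1,1,1)$, the ordinary link $(\theta,1_{01})$ shows that $\alpha(\theta,0)^{-1}\alpha(\theta,1) = a$. As the routes of $\star$
differ, we have $r(J_{01}) \neq a$, that is, $\sigma(J) \neq 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-group}]
Let $\varphi \colon \Pi^* \to M$ be separating, and let $Z$ be the monoid of all good forests without a $\star$-node. Choose an idempotent $e$
in the minimal ideal of $\varphi(Z)$. Then $V = e\varphi(Z)e$ is a subgroup of the group of units of the monoid $eMe$. Let $N$ be its normalizer
in that group. For a joint $u$ write $\psi(u) = e\varphi(u)e$.

Let $\lambda = (\theta,\kappa)$ be an ordinary link and $i$ an index of $\kappa$. Every element of $V$ is the image of a forest from $Z$.
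By inserting such forests into \eqref{eq-good} we obtain
\[
\psi(\lambda\theta) \; V \; \psi(\bar\theta m_i) \; V \; \psi(\bar m_i\kappa) \; V \; \psi(\bar\kappa\bar\lambda) \subseteq V .
\]
By Lemma~\ref{lemma-normalizer}, the four displayed elements lie in $N$, and their product is trivial in the finite group $G = N/V$.

Every joint of the form $\bar\theta m_i$ or $\bar m_i\kappa$ arises in this way from an ordinary link. Indeed, the ordinary links with a given
source use all three middles, and every sink belongs to an ordinary link with source $(x,1,x)$ or $(1,x,x)$. We can thus define
$\alpha(\theta,i)$ and $\beta(i,\kappa)$ as the images of $\psi(\bar\theta m_i)$ and $\psi(\bar m_i\kappa)$ in $G$. Both routes of an ordinary
link $\lambda$ are equal to the image of $\psi(\lambda\theta)^{-1}\psi(\bar\kappa\bar\lambda)^{-1}$. So the weighting is consistent.

Now let $\star = (\theta,\kappa)$ and assume that its two routes are equal. Then
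\[
\psi(\bar\theta m_0)\,\psi(\bar m_0\kappa) = \psi(\bar\theta m_1)\,\psi(\bar m_1\kappa)\, v
\]
for some $v \in V$. Choose $y,z \in Z$ with $\varphi(y) = e$ and $\varphi(z) = v$. The two good trees
\[
(\star\theta)\, y\, (\bar\theta m_0)\, y\, (\bar m_0\kappa)\, y\, (\bar\kappa\bar\star)
\qquad\text{and}\qquad
(\star\theta)\, y\, (\bar\theta m_1)\, y\, (\bar m_1\kappa)\, z\, (\bar\kappa\bar\star)
\]
have the same image under $\varphi$. But the first has no defect and the second has exactly one, a contradiction.
So the routes of $\star$ differ, and Lemma~\ref{lemma-weighting} applies.
\end{proof}

\section{An application to trees with few labels} \label{sec-two}

The alphabet of $L_w$ grows with $w$. We now show that this is not essential.

\begin{theorem} \label{thm-two}
Under the markup encoding, stacklessness of regular tree languages is decidable over an alphabet with one label and undecidable over an
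alphabet with two labels.
\end{theorem}

\begin{proof}
With one label, the two encodings agree up to the name of the closing tag, and Corollary~\ref{coro-term} applies.

For two labels, encode the labels of $L_w$ injectively by words of a common length $n \geq 1$ over $\{0,1\}$. Replace every node of a tree by a path
of $n$ nodes that spells the code of its label, with the children attached to the lowest node. Let $L'_w$ be the regular tree language obtained from
$L_w$ in this way. On markup encodings, the replacement is a homomorphism $\mu$. It maps an opening tag to its code and a closing tag to the reversed
code, written with closing tags.

Suppose that the encoding of a tree over $\{0,1\}$ has the form $\mu(u)$. Each block starts at a depth divisible by $n$. So the $n$ nodes opened by one
block are closed by a single block, which has the same code. Hence $u$ is itself the encoding of a tree. If $w$ survives, a DFA can therefore validate
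$L'_w$ by decoding the blocks and running the automaton from Lemma~\ref{lemma-registerless}.

Conversely, let $L'_w$ be stackless. The proof of Proposition~\ref{prop-elimination} applies without change when the automaton reads $\mu(u)$ in place of
each joint $u$, and depths and heights are measured after applying $\mu$. It gives a separating homomorphism. By Proposition~\ref{prop-group} and
Lemma~\ref{lemma-system}, the word $w$ survives. Undecidability now follows from Theorem~\ref{thm-slobodskoi}.
\end{proof}

\section{Conclusion and outlook}

With a single closing tag, stacklessness of regular tree languages is decidable, restricted automata suffice, and every language that is not stackless
needs linear space. With two closing tags, stacklessness is undecidable.

It remains open whether every regular language that is stackless under the markup encoding is validated by a restricted automaton, as conjectured in
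\cite{BMP21}. Our elimination of registers relies on the fact that a good forest can be inserted after every joint, and general regular languages offer
no such padding. We have also not determined the complexity of the decision problem for the term encoding, or the smallest number of registers that a
stackless language needs.

\begin{thebibliography}{99}

\bibitem{BLS06}
V.~B\'ar\'any, C.~L\"oding, and O.~Serre.
Regularity problems for visibly pushdown languages.
In {\em Proc.\ STACS 2006}, LNCS 3884, pages 420--431.

\bibitem{BMP21}
C.~Barloy, F.~Murlak, and C.~Paperman.
Stackless processing of streamed trees.
In {\em Proc.\ PODS 2021}, pages 109--125.

\bibitem{BW08}
M.~Boja\'nczyk and I.~Walukiewicz.
Forest algebras.
In {\em Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.

\bibitem{BW15}
M.~R. Bridson and H.~Wilton.
The triviality problem for profinite completions.
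{\em Inventiones Mathematicae}, 202:839--874, 2015. arXiv:1401.2273.

\bibitem{Gan19}
M.~Ganardi.
Visibly pushdown languages over sliding windows.
In {\em Proc.\ STACS 2019}. arXiv:1812.11549.

\bibitem{GHKL16}
M.~Ganardi, D.~Hucke, D.~K\"onig, and M.~Lohrey.
Circuit evaluation for finite semirings.
arXiv preprint, February 2016.

\bibitem{KM13}
C.~Konrad and F.~Magniez.
Validating XML documents in the streaming model with external memory.
{\em ACM Transactions on Database Systems}, 38(4), 2013.

\bibitem{Kop16}
E.~Kopczy\'nski.
Invisible pushdown languages.
In {\em Proc.\ LICS 2016}. arXiv:1511.00289.

\bibitem{RS09}
J.~Rhodes and B.~Steinberg.
{\em The q-theory of Finite Semigroups}. Springer, 2009.

\bibitem{SS07}
L.~Segoufin and C.~Sirangelo.
Constant-memory validation of streaming XML documents against DTDs.
In {\em Proc.\ ICDT 2007}, LNCS 4353, pages 299--313.

\bibitem{SV02}
L.~Segoufin and V.~Vianu.
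Validating streaming XML documents.
In {\em Proc.\ PODS 2002}, pages 53--64.

\bibitem{Slo81}
A.~M. Slobodskoi.
Undecidability of the universal theory of finite groups.
{\em Algebra i Logika}, 20(2):207--230, 1981.

\bibitem{Slo20}
W.~Slofstra.
Tsirelson's problem and an embedding theorem for groups arising from non-local games.
{\em Journal of the American Mathematical Society}, 33:1--56, 2020.

\bibitem{XML26}
XML-Streamability is Undecidable.
Preprint, arXiv:2612.19827, December 2026.

\end{thebibliography}

\end{document}
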